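\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cone}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Ggg}{\mathscr{G}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
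\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

\title{Principal bundles over non-K\"ahler elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which topological principal bundles over a non-K\"ahler elliptic surface admit a holomorphic structure, for every connected complex reductive structure group. On a minimal surface without multiple fibres, the Bogomolov inequality is the only obstruction for a simple group, except in types $A_n$, $C_{2k+1}$ and $D_{2k+1}$. In those types the sharp bound is a Segre invariant on the base curve.
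\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical problem asks which topological bundles over a non-algebraic compact complex surface $X$ admit a holomorphic structure. This paper solves it for principal bundles with connected reductive structure group, when $X$ is a non-K\"ahler elliptic surface.

Some notation is needed for the statements. The problem splits over the simple factors of the group (Lemma \ref{lm reduction}), so let $\ol{G}$ be simple and adjoint, with fundamental group $Z$ and dual Coxeter number $h$. A topological $\ol{G}$-bundle $P$ over $X$ is determined by a class $w\in H^2(X,Z)$ and by its {\it charge}
\[
\kappa(P)=\frac{c_2(\ad P)}{2h}.
\]
For fixed $w$, the charges fill a coset of $\ZZ$ in $\QQ$. If $P$ is holomorphic, then
\begin{equation}\label{eq Bogomolov}
\kappa(P)\geq 0,
\end{equation}
because every holomorphic vector bundle over a non-algebraic surface satisfies the Bogomolov inequality \cite{BLP}.

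If $X$ is minimal, it is a principal bundle for an elliptic curve $T$ over an orbifold curve $\Bb$, with underlying curve $B$. The non-abelian theta functions of the fibres define a bundle of affine cones $\Cone_w\to\Bb$ and a rational number $\delta$ (Section \ref{sc cone}). The projectivization of $\Cone_w$ is flat, and its finite monodromy is read off from $w$.

\begin{theorem}[{\bf Theorems \ref{tm existence} and \ref{tm blow-up}}]\label{t1}
Let $X$ be a non-K\"ahler elliptic surface and let $w\in H^2(X,Z)$. The charges of the holomorphic $\ol{G}$-bundles of class $w$ form a set $m_X(w)+\ZZ_{\geq0}$, where $m_X(w)$ is given as follows.
\begin{enumerate}
\item If $X$ is minimal, $m_X(w)+\delta$ is the least degree of a line bundle $M$ on $B$ for which $\Cone_w$ has a non-zero $M$-valued section.
\item If $\hat{X}\to X$ is the blow-up of a point, with exceptional curve $D$, then
\[
m_{\hat{X}}(w+z[D])=m_X(w)+\tfrac12(\varpi_z,\varpi_z),
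\]
where $\varpi_z$ is the minuscule or zero coweight representing $z\in Z$.
\end{enumerate}
\end{theorem}

When $w$ vanishes on the reduced multiple fibres, for instance when there are none, the answer has a closed form. Let $c\in Z$ be the value of $w$ on a general fibre. For three families of groups, all with cyclic $Z$, define integers $j$ and $r$ by
\begin{equation}\label{eq table}
\begin{array}{l|c|l}
\text{type} & j & \quad r\\ \hline
A_{N-1} & \text{order of } c & N/j\\
C_n,\ n\geq3 \text{ odd} & 1 & 2 \text{ if } c=0, \text{ otherwise } 1\\
D_n,\ n\geq5 \text{ odd} & 2 & 2 \text{ if } 2c=0, \text{ otherwise } 1
\end{array}
\end{equation}
Let $\ZZ_r$ be the group of $r$-th roots of unity and let $Z\to\ZZ_r$ be the surjective power map. The image of $w$ in $H^2(X,\ZZ_r)$ vanishes on the fibres, so the Leray spectral sequence gives a homomorphism
\[
\varrho_w:\pi_1(B)\longrightarrow H^1(T,\ZZ_r)=\Pic^0(T)[r].
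\]
The last group acts by translations on the linear system $|r\cdot0|\cong\PP^{r-1}$ on $\Pic^0(T)$. The resulting flat bundle over $B$ is the bundle of lines of a vector bundle $V_w$. We set
\[
s(w)=\frac{\deg V_w}{r}-\max\{\deg N: N\subset V_w \text{ a line subbundle}\}.
\]

\begin{theorem}[{\bf Theorem \ref{tm explicit}}]\label{t2}
Let $X$ be a minimal non-K\"ahler elliptic surface. Let $P$ be a topological $\ol{G}$-bundle whose class $w$ vanishes on the reduced multiple fibres.
\begin{enumerate}
\item If $\ol{G}$ does not appear in \eqref{eq table}, then $P$ is holomorphic if and only if $\kappa(P)\geq0$.
\item If $\ol{G}$ appears in \eqref{eq table}, then $P$ is holomorphic if and only if $\kappa(P)\geq s(w)/j$.
\end{enumerate}
\end{theorem}

On a primary Kodaira surface, \eqref{eq Bogomolov} is sufficient for every simple group (Corollary \ref{co Kodaira}). Over bases of large gonality it is insufficient for each group in \eqref{eq table} (Corollary \ref{co gonality}).

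\

For vector bundles over projective surfaces, the existence problem was solved by Schwarzenberger \cite{Sch}. On non-algebraic surfaces, B\u{a}nic\u{a} and Le Potier \cite{BLP} proved the Bogomolov inequality and found the Chern classes of the filtrable bundles. This leaves a range of discriminants undecided; see \cite{Br} for an account. Complex tori were treated by Toma \cite{To} and Kurihara--Yoshioka \cite{KY}. Teleman and Toma \cite{TT} treated rank two on K3 surfaces and all ranks on the known surfaces of class VII. The closest results to ours concern vector bundles of rank two. They are due to Aprodu, Br\^{\i}nz\u{a}nescu and Toma \cite{ABT} for primary Kodaira surfaces, and to Br\^{\i}nz\u{a}nescu and Moraru \cite{BM} for non-K\"ahler elliptic surfaces in general.

Studying a bundle through the moduli of its restrictions to the fibres is an established method. Braam and Hurtubise \cite{BrH} used it on Hopf surfaces. Friedman, Morgan and Witten \cite{FMW} and Donagi \cite{Do} developed it for principal bundles over elliptic fibrations with a section, and we borrow from them the bundles of weighted projective spaces and the cameral covers.

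Two difficulties are specific to the present problem. A non-algebraic surface has no multisection, so the parabolic construction of \cite{FMW} cannot be carried out globally. Moreover, a section of least degree may lie entirely in the locus where the bundles have extra automorphisms. We therefore lift the section to a family of polystable bundles over an orbifold. We then show that the orbifold structure along each fibre can be removed at a cost of strictly less than one unit of charge, and integrality gives the sharp bound.

Section \ref{sc preliminaries} collects what we need about groups, surfaces and bundles over elliptic curves. Section \ref{sc main} proves the existence theorem for minimal surfaces, and Section \ref{sc blow-up} deals with blow-ups. Section \ref{sc threshold} proves Theorem \ref{t2} and its corollaries.

We work in the complex analytic category. A topological bundle is called holomorphic if it is topologically isomorphic to a holomorphic one.

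\section{Preliminaries}\label{sc preliminaries}

\subsection{Groups and topological bundles}

\begin{lemma}\label{lm reduction}
Let $G'$ be a connected reductive group, and let $\ol{G}_1,\dots,\ol{G}_k$ be the simple factors of its adjoint group. A topological $G'$-bundle is holomorphic if and only if the induced $\ol{G}_i$-bundles are holomorphic and the line bundles attached to the characters of $G'$ have Chern classes in the N\'eron--Severi group.
\end{lemma}

\begin{proof}
Necessity is clear. The homomorphism $G'\to G'/[G',G']\times\prod\ol{G}_i$ is a finite covering. Hence the total space of the bundle is an unramified cover of that of the induced bundle, and a holomorphic structure on the latter lifts.
\end{proof}

From now on $G$ is simple and simply connected, $Z$ is its centre and $\ol{G}=G/Z$. Fix a maximal torus $H$ with Weyl group $W$, simple roots $\alpha_i$ and highest root $\theta$. Let $\Lambda\subset\Lambda'$ be the coroot and coweight lattices, so that $Z=\Lambda'/\Lambda$. The invariant form is normalized by
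\[
\sum_\alpha\alpha(x)\alpha(y)=2h\,(x,y).
\]
Then $(x,\alpha^\vee)=\alpha(x)$ for every long root $\alpha$. In simply laced types all roots count as long. For $\mu\in\Lambda\otimes\QQ$, let $Q_\mu\supset H$ be the parabolic subgroup whose roots are those with $\alpha(\mu)\leq0$.

Represent $w\in H^2(X,Z)$ by a $Z$-gerbe $\Ggg$, that is, by a \v{C}ech cocycle $z_{ijk}$. For a subgroup $C\supset Z$ of $G$, a {\it twisted $C$-bundle} is given by holomorphic $C$-valued functions $g_{ij}$ with $g_{ij}g_{jk}g_{ki}=z_{ijk}$. It induces an ordinary $C/Z$-bundle, through which we define its adjoint bundle, charge and (semi, poly)stability. The holomorphic $\ol{G}$-bundles of class $w$ are exactly those induced by twisted $G$-bundles.

A twisted $C$-bundle over a curve has {\it slope zero} if every character of $C/Z$ gives a line bundle of degree zero. If $C\supset H$ is connected and solvable, the {\it degree} of the bundle is the element $\nu\in\Lambda'$ such that each character $\chi$ of $H/Z$ gives a line bundle of degree $\chi(\nu)$.

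\subsection{Seifert surfaces}

By a {\it Seifert surface} we mean a non-algebraic compact connected surface $X$ with an effective action of an elliptic curve $T$ having finite stabilizers. By Kodaira's classification, a minimal non-K\"ahler elliptic surface is obtained from a product $B\times T$ by logarithmic transformations (see \cite{Br,BM}), so it is a Seifert surface. So is a two-dimensional complex torus of algebraic dimension one.

The quotient $\Bb=[X/T]$ is an orbifold curve, and $p:X\to\Bb$ is a principal $T$-bundle. Write $f:X\to B$ for the map to the underlying curve and $F_b$ for the reduced fibre over $b$. Line bundles on a non-algebraic surface have non-positive square, and $F_b^2=0$. Therefore
\begin{equation}\label{eq degree zero}
\text{every line bundle on $X$ has degree zero on the fibres.}
\end{equation}

The kernel of $H_1(T,\QQ)\to H_1(X,\QQ)$ is a quotient of $H_2(\Bb,\QQ)=\QQ$. We may thus fix $a\in H^1(X,\mathbb{R})$ whose restriction to $T$ is not rational. Let $\lambda_\tau$ be the flat line bundle with holonomy $\exp(2\pi i\tau a)$, and put $\lambda=\lambda_1$. Then $\lambda|_T$ has infinite order in $\Pic^0(T)$.

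A {\it root orbifold} $\Cc\to\Bb$ is obtained by multiplying the orders of finitely many points $b$ by integers $e_b\geq1$. We put $X_\Cc=X\times_\Bb\Cc$. Degrees and charges on these spaces are computed by pulling back along a finite map from a compact Riemann surface to $\Cc$ and dividing by its degree. The relative tangent bundle of $p$ is trivial, so Grothendieck--Riemann--Roch \cite{OTT} gives
\begin{equation}\label{eq GRR}
\deg\left(\det Rp_*(\ad\Ee\otimes\lambda_\tau)\right)^{-1}=2h\,\kappa(\Ee)
\end{equation}
for every twisted $G$-bundle $\Ee$ over $X_\Cc$ and every $\tau$.

\begin{lemma}\label{lm gerbes}
One has $H^2(\Bb,\Oo^*)=0$. If $\Xi$ is a local system of lattices on a root orbifold $\Cc$, then every class in $H^2(\Cc,\Xi\otimes\Oo^*)$ vanishes after the $e_b$ are replaced by suitable multiples.
\end{lemma}

\begin{proof}
Let $m_b$ be the order of $\Cc$ at $b$. The exponential sequence and the Leray spectral sequence of $\Cc\to B$ give
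\[
H^2(\Cc,\Xi\otimes\Oo^*)=H^3(\Cc,\Xi)=\bigoplus_bH^3(\ZZ_{m_b},\Xi)=\bigoplus_bH^2(\ZZ_{m_b},\Xi\otimes\CC^*).
\]
This vanishes for $\Xi=\ZZ$. In general, each component of an extension of a finite cyclic group by a torus contains an element of finite order. The extension therefore splits after pull-back to a larger cyclic group.
\end{proof}

\subsection{Twisted bundles over elliptic curves}

Fix $c\in Z=H^2(T,Z)$ and a gerbe $\Ggg_c$ of class $c$ on $T$, induced from the subgroup $\langle c\rangle$. Let $\Nn$ be the stack of twisted $G$-bundles over $T$. Equivalently, it classifies bundles for $(G\times\CC^*)/\langle c\rangle$ with a fixed determinant of degree one. Let $\Dd$ be the line bundle on $\Nn$ with fibres $\det R\Gamma(T,\ad\xi)^{-1}$. We use the following known results.

\begin{theorem}\label{tm known}
\
\begin{enumerate}
\item {\rm\cite{BH}} The stack $\Nn$ is smooth and connected. Its Picard functor is the constant group $\ZZ$, and a generator $\Ll$ satisfies $\Ll^{2h}\cong\Dd$.
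\item {\rm\cite{Ra,Fa}} The dense open substack $\Nn^{ss}$ of semistable bundles has a projective good moduli space, whose points are the polystable bundles. A power of $\Dd$ descends to an ample line bundle on it.
\item {\rm\cite{BFM,FGN,Fr}} Fix a connected reductive group and a topological type of bundles over $T$. There is a standard Levi subgroup $L$, whose adjoint group is a product of groups $\PGL_n$, such that the polystable bundles of this type are those induced from the stable $L$-bundles of one topological type, of the same slope.
\item {\rm\cite{Lo,FM}} Put $R=\bigoplus_{j\geq0}H^0(\Nn^{ss},\Ll^j)$. Then $\Proj R$ is a weighted projective space. If $c=0$, then $R$ is a polynomial ring on generators of degrees $1,g_1,\dots,g_\ell$, where $\theta^\vee=\sum g_i\alpha_i^\vee$.
\end{enumerate}
\end{theorem}

Put $\Cone=\Spec R$ and $\Cone^\times=\Cone\setminus\{0\}$. By (2), $\Cone$ is a normal variety. The points of $\Cone^\times$ are the isomorphism classes of pairs $(\xi,l)$, with $\xi$ polystable and $0\neq l\in\Ll_\xi^{-1}$.

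For $\eta\in\Pic^0(T)$, the determinant of cohomology of $\ad\xi\otimes\eta$ gives a section $\vartheta_\eta$ of $\Dd$ over all of $\Nn$. It vanishes where $H^0(\ad\xi\otimes\eta)\neq0$. These sections have no common zero on $\Nn^{ss}$, so $R$ is integral over the subring they generate. Since $\Nn$ is smooth,
\begin{equation}\label{eq extension}
\text{every element of $R_j$ extends to a section of $\Ll^j$ over $\Nn$.}
\end{equation}

Let $L\subset G$ be the Levi subgroup attached to $c$ by (3), and let $S$ be the identity component of its centre $Z(L)$. Let $\Nn_L$ be the connected stack of stable twisted $L$-bundles of slope zero. By \cite{At}, a stable $\PGL_n$-bundle of given degree over $T$ is unique and rigid, with automorphism group $H^1(T,\ZZ_n)$. So any two objects of $\Nn_L$ differ by a $Z(L)$-bundle of degree zero. As $[L,L]$ is simply connected, their automorphism group is $Z(L)$. Thus $\Nn_L$ is a $Z(L)$-gerbe over an abelian variety. In particular, a holomorphic function on $\Nn$ is constant on the polystable points, and hence constant.

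Let $\Kk=[\Nn_L/(N_G(L)/L)]$ be the stack of twisted $N_G(L)$-bundles that reduce to objects of $\Nn_L$. A point of $\Kk$ is a polystable $\xi\in\Nn$ together with a maximal torus of $\Aut\xi$. Dividing the automorphism groups by their identity components exhibits $\Kk$ as a gerbe, banded by a form of $S$, over a smooth proper Deligne--Mumford stack $\ol{\Kk}$. By (2), connected groups of automorphisms of a polystable bundle act trivially on $\Ll$. Hence $\Ll$ descends to $\ol{\Kk}$. Let $\ol{\Kk}^\times$ be the complement of the zero section in $\Ll^{-1}\to\ol{\Kk}$.

\begin{lemma}\label{lm coarse}
The coarse moduli spaces of $\ol{\Kk}$ and $\ol{\Kk}^\times$ are $\Proj R$ and $\Cone^\times$.
\end{lemma}

\begin{proof}
The maximal tori of $\Aut\xi$ are conjugate under its identity component, which acts trivially on $\Ll_\xi$. So the two natural maps are bijective on points. They are proper and their targets are normal, so Zariski's main theorem applies.
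\end{proof}

The next lemma is the source of the sharp bound on the charge.

\begin{lemma}\label{lm flag}
A stable vector bundle $V$ of rank $n$ and degree $d$ over an elliptic curve has a complete flag of subbundles with $\deg V_k=\lfloor kd/n\rfloor$.

Consequently, let $C\supset H$ be a connected reductive subgroup of $G$, with a Borel subgroup having simple roots $\beta_i$. Every polystable twisted $C$-bundle of slope zero over an elliptic curve has a Borel reduction of degree
\[
\nu=-\sum n_i\beta_i^\vee,\qquad 0\leq n_i<1.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. Let $n\geq2$; recall that $n$ and $d$ are coprime. Choose $0<n'<n$ and $d'$ with $n'd-nd'=1$, and put $n''=n-n'$ and $d''=d-d'$. Then $d'/n'<d/n<d''/n''$ are consecutive among the fractions of denominator at most $n$.

Let $V'$ be stable of rank $n'$ and degree $d'$. By Riemann--Roch there is a non-zero map $V'\to V$. The saturation of its image has slope in $[d'/n',d/n)$, hence equal to $d'/n'$. So $V'$ is a subbundle. A proper non-zero quotient bundle of $V/V'$ has slope greater than $d/n$ and rank less than $n''$, hence slope greater than $d''/n''$. So $V/V'$ is stable.

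Now concatenate the flags of $V'$ and $V/V'$. The degrees are the required ones because, the fractions being consecutive, $\lfloor kd'/n'\rfloor=\lfloor kd/n\rfloor$ for $k\leq n'$ and $\lceil kd''/n''\rceil=\lceil kd/n\rceil$ for $k\leq n''$.

For the second statement, reduce to a Levi subgroup of $C$ by Theorem \ref{tm known}(3) and use these flags in each factor $\PGL_n$. The $k$-th simple root of such a factor has coefficient $n_i=kd/n-\lfloor kd/n\rfloor$. The remaining coefficients vanish, since the slope is zero.
\end{proof}

\section{Principal bundles over Seifert surfaces}\label{sc main}

In this section $X$ is a Seifert surface, $\Ggg$ is a gerbe of class $w$, and $c$ is the value of $w$ on a general fibre.

\subsection{Semistability along the fibres}

The following fact is familiar for vector bundles; compare \cite{BrH,BM}.

\begin{proposition}\label{pr semistable}
A twisted $G$-bundle $E$ over $X$ is semistable on all but finitely many fibres.
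\end{proposition}

\begin{proof}
Instability is a closed analytic condition. Suppose then that $V=\ad E$ is unstable on every non-multiple fibre $F$. Then $V|_F$ has a subbundle of positive degree, so $H^0(F,V\otimes\lambda^k)\neq0$ for all $k$. Hence the map $\lambda^{-k}\otimes f^*f_*(V\otimes\lambda^k)\to V$ is non-zero. Let $V'$ be the sum of the images of these maps for $0\leq k\leq\rk V$.

On a general fibre, $V'$ has degree zero by \eqref{eq degree zero}, and it is a quotient of a direct sum of copies of the $\lambda^{-k}$. It is therefore itself such a direct sum, and each $\lambda^{-k}$ occurs. These line bundles are pairwise distinct on the fibre. Thus $\rk V'>\rk V$, which is impossible.
\end{proof}

\subsection{The theta cone}\label{sc cone}

Let $\Aa$ be the group of isomorphism classes of automorphisms of $(T,\Ggg_c)$ that cover a translation. It is an extension
\[
0\longrightarrow H^1(T,Z)\longrightarrow\Aa\longrightarrow T\longrightarrow0.
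\]
The connecting map $\pi_1(T)\to H^1(T,Z)$ is contraction with the class of $\Ggg_c$. Hence $\pi_0(\Aa)=H^1(T,Z/\langle c\rangle)$.

These automorphisms act on $\Nn$ and preserve $\Dd$. By Theorem \ref{tm known}(1), any family of them preserves $\Ll$ locally on the parameter space, through an isomorphism that is unique up to a unit on that space. We obtain a homomorphism from $\Aa$ to the group of graded automorphisms of $R$ modulo scaling. The source is complete and the target is affine, so it factors through $\pi_0(\Aa)$. Let $\Gamma\subset\Aut R$ be the preimage of its image. This is a central extension of a finite group by the scalings.

Let $q:\Nn_X\to\Bb$ be the stack whose sections over $\Sigma\to\Bb$ are the twisted $G$-bundles over $X\times_\Bb\Sigma$. Over a disc chart $\Delta\to\Bb$, the pair $(X,\Ggg)$ is isomorphic to $\Delta\times(T,\Ggg_c)$. So $\Nn_X$ is locally $\Delta\times\Nn$, and the transitions are families of the automorphisms above. Define $\Kk_X$ and $\ol{\Kk}_X$ in the same way. The determinant of cohomology gives a line bundle $\Dd_X$ on $\Nn_X$.

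The line bundles on $\Nn_X$ that are locally isomorphic to $\Ll$ form an $\Oo^*$-gerbe over $\Bb$. By Lemma \ref{lm gerbes} there is a global one, $\Ll_X$.

We normalize $\Ll_X$ at each orbifold point $b$. A twisted bundle over $F_b$ is a section of $q$ over the orbifold point, so pulling back $\Ll_X$ gives a character of the isotropy group. Twisted bundles over $F_b$ form a connected stack, so this character does not depend on the bundle. After tensoring $\Ll_X$ with a line bundle from $\Bb$, we may assume that all these characters are trivial.

There is a line bundle $J$ on $\Bb$ with $\Ll_X^{2h}\cong\Dd_X\otimes q^*J$. Put $\delta=\deg J/2h$. By \eqref{eq GRR},
\begin{equation}\label{eq degree}
\deg\Ee^*\Ll_X=\kappa(\Ee)+\delta
\end{equation}
for every twisted bundle $\Ee$ over any $X_\Cc$.

The {\it theta cone} is
\[
\Cone_w=\Spec_\Bb\bigoplus_{j\geq0}\Rr_j,
\]
where $\Rr_j$ is the vector bundle with fibre $R_j$ formed by the fibrewise sections of $\Ll_X^j$. It is a fibre bundle over $\Bb$ with fibre $\Cone$ and structure group $\Gamma$. Its projectivization is flat, with monodromy
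\begin{equation}\label{eq monodromy}
\pi_1(\Bb)\longrightarrow H^1(T,Z/\langle c\rangle).
\end{equation}
After pushing out to $Z/\langle c\rangle$, our local isomorphisms become trivializations of $\Ggg$, and \eqref{eq monodromy} is the cocycle that compares them. So \eqref{eq monodromy} is, up to sign, the Leray class of $w$ modulo $\langle c\rangle$.

Let $M$ be a line bundle. An {\it $M$-valued section} of $\Cone_w$ is a homomorphism of graded algebras $\bigoplus\Rr_j\to\bigoplus M^j$. We call it non-zero if it is non-zero in some positive degree. By \eqref{eq extension}, every twisted bundle $\Ee$ over $X_\Cc$ defines an $\Ee^*\Ll_X$-valued section $s_\Ee$ over $\Cc$. It does not vanish at the points where $\Ee$ is semistable. Proposition \ref{pr semistable} and the normalization of $\Ll_X$ give the following.

\begin{corollary}\label{co necessary}
If $E$ is a twisted $G$-bundle over $X$, then $E^*\Ll_X$ is a line bundle on $B$ of degree $\kappa(E)+\delta$, and $s_E$ is non-zero.
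\end{corollary}

\begin{remark}\label{rm finite}
Non-zero sections exist for some line bundle $M$ on $B$. Indeed, $\Proj R$ is rational, so the projectivized bundle has a rational section by \cite{GHS}. It lifts to the cone by Hilbert's Theorem 90, and one chooses $M$ to clear the poles.
\end{remark}

\subsection{Modifications along a fibre}

The construction below is the usual passage between equivariant and parahoric bundles \cite{BS}, performed along a fibre.

Let $\Cc$ be a root orbifold, fix $b\in B$, and write $e=e_b$ and $F=F_b$. Let $U$ be the preimage in $X$ of a small disc around $b$. The line bundle $\Oo_U(F)$ is torsion and $\pi_1(U)=\ZZ^2$, so it has an $e$-th root. This gives a cyclic cover $U'\to U$ branched along $F$, and $X_\Cc$ equals $[U'/\ZZ_e]$ over $U$. Put $\zeta=e^{2\pi i/e}$. Choose local equations $t_i$ of $F\subset U'$, on invariant open sets, with $t_i(\zeta x)=\zeta t_i(x)$.

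Let $\Ee$ be a twisted bundle over $X_\Cc$. Local frames $u_i$ of $\Ee$ along $F\subset U'$ have {\it type} $\sigma\in H$ if $\zeta\cdot u_i(x)=u_i(\zeta x)\sigma$. Frames of some type always exist, by linearization of finite group actions. Their transition functions satisfy
\begin{equation}\label{eq equivariance}
g_{ij}(\zeta x)=\sigma g_{ij}(x)\sigma^{-1}.
\end{equation}
If $\sigma=1$, the bundle descends to $U$.

\begin{lemma}\label{lm modification}
Take frames of type $\sigma$ and let $\mu\in\frac1e\Lambda$. Suppose that the functions $t_i^{-e\mu}g_{ij}t_j^{e\mu}$ are holomorphic. Suppose also that the $g_{ij}|_F$ define a reduction of degree $\nu$ to a connected solvable group lying between $H$ and $Q_\mu$. Then the frames $u_it_i^{e\mu}$ have type $\sigma\exp(-2\pi i\mu)$ and define a twisted bundle $\Ee'$, equal to $\Ee$ away from $F$, with
\[
\kappa(\Ee')=\kappa(\Ee)+(\mu,\nu).
\]
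\end{lemma}

\begin{proof}
Only the formula needs proof. Let $\mathfrak{g}=\bigoplus\mathfrak{g}_k$ be the grading defined by $e\mu$. Put $V=\ad\Ee$ and $V'=\ad\Ee'$. In the frames $u_i$ one has $V'=\bigoplus t^k\mathfrak{g}_k\otimes\Oo$. The reduction gives a filtration $V_{\leq k}$ of $V|_F$, whose graded pieces have degrees
\[
d_k=\sum_{\alpha(e\mu)=k}\alpha(\nu).
\]
For large $n$ we have $V'(-nF)\subset V$. Filtering the quotient by powers of $t$ gives the bundles $(V|_F/V_{\leq l-n})\otimes\Oo(-lF)$ on $F$, for $l\geq0$.

Since $F^2=0$, a bundle of degree $d$ on $F\subset U'$ contributes $d/e$ to the second Chern character on $X_\Cc$. The twist by $\Oo(-nF)$ does not change that of $V'$. As $\sum d_k=0$, we obtain
\[
c_2(V')-c_2(V)=\frac1e\sum_k(k+n)d_k=\sum_\alpha\alpha(\mu)\alpha(\nu)=2h\,(\mu,\nu).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr descent}
Suppose that $\Ee$ is polystable on $F$. Then it can be modified along $F$ to a twisted bundle that descends to $U$, in such a way that the charge increases by a number $\epsilon\in[0,1)$.
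\end{proposition}

\begin{proof}
After conjugation, the type is $\sigma=\exp(2\pi i\mu)$ with $\alpha_i(\mu)\geq0$ and $\theta(\mu)\leq1$. Since $\sigma^e=1$, we have $e\mu\in\Lambda$. The centralizer $C$ of $\sigma$ is connected, because $G$ is simply connected. It has a system of simple roots $\beta_i$ consisting of the $\alpha_i$ that vanish on $\mu$, together with $\beta_0=-\theta$ if $\theta(\mu)=1$. The corresponding Borel subgroup $B_C$ lies in $Q_\mu$.

By \eqref{eq equivariance}, the $g_{ij}|_F$ define a twisted $C$-bundle $\xi$. Take any reduction of $\xi$ to $B_C$. Change the frames by $C$-valued functions pulled back from $U$ so that $g_{ij}|_F\in B_C$. We claim that Lemma \ref{lm modification} applies.

Near $F$ we can write uniquely
\[
g_{ij}=\Big(\prod_{\alpha(\mu)>0}x_\alpha(\phi_\alpha)\Big)\,q_{ij},
\]
where the $x_\alpha$ are the root subgroups, $q_{ij}$ takes values in $Q_\mu$, and $\phi_\alpha|_F=0$. By \eqref{eq equivariance}, $\phi_\alpha(\zeta x)=\zeta^{e\alpha(\mu)}\phi_\alpha(x)$. Since $0<e\alpha(\mu)\leq e$, the function $\phi_\alpha$ is divisible by $t^{e\alpha(\mu)}$. So both factors stay holomorphic under $g\mapsto t^{-e\mu}gt^{e\mu}$, which proves the claim.

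The new frames have type $1$. If the reduction has degree $\nu=-\sum n_i\beta_i^\vee$, the charge increases by
\begin{equation}\label{eq cost}
(\mu,\nu)=\begin{cases}n_0&\text{if }\theta(\mu)=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

Finally, $\ad\Ee|_F$ is polystable of degree zero. Its direct summands include $\ad\xi$ and the weight spaces of the connected centre of $C$. Hence $\xi$ is polystable of slope zero, and Lemma \ref{lm flag} provides a reduction with $0\leq n_i<1$.
\end{proof}

\begin{proposition}\label{pr plus one}
Let $E$ be a twisted bundle over $X$ that reduces, near a non-multiple fibre $F$, to a family of objects of $\Nn_L$. If $c=0$, so that $L=H$, assume that some long root gives a non-trivial line bundle on $F$. Then $E$ has a modification along $F$ of charge $\kappa(E)+1$.
\end{proposition}

\begin{proof}
Let $c=0$. We may assume that the root is $\theta$; call the line bundle $\eta$. Take $e=2$ and $\mu=\theta^\vee/2$. Apply Lemma \ref{lm modification} to $-\mu$ and the $H$-reduction. This gives a bundle of type $\exp(2\pi i\mu)$ with the same charge.

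The bundle $\Oo\oplus\eta$ has a line subbundle of degree $-1$, since the non-zero maps from such a line bundle to the two summands vanish at different points. In the subgroup of semisimple rank one attached to $\theta$, this is a Borel reduction of degree $\theta^\vee=-\beta_0^\vee$. We descend using this reduction. By \eqref{eq cost}, the charge increases by $1$.

Now let $c\neq0$. Stable $\PGL_n$-bundles are rigid, so the flags of Lemma \ref{lm flag} extend to a neighbourhood of $F$. They give a reduction to a Borel subgroup $B_L\subset L$, of some degree $\nu$. It suffices to find a long root $\alpha$, dominant for $B_L$, with $\alpha(\nu)=-1$. Indeed, Lemma \ref{lm modification} then applies with $e=1$ and $\mu=-\alpha^\vee$.

If some simple factor of $L$ has long roots, let $\alpha$ be its highest root. Then $\alpha(\nu)=\lfloor d/n\rfloor-\lceil d/n\rceil=-1$.

Otherwise $G$ has type $B_n$ or $C_n$, and $c$ has order two. The torsion subgroup of $\pi_1(L/Z)$ injects into $Z$, so every simple factor of $L$ is $\SL_2$. Thus $\nu=-\frac12\sum\beta^\vee$, summed over the simple roots of $L$. In standard coordinates for $B_n$, the only such root is $e_n$, and we take $\alpha=e_1+e_n$. For $C_n$, we choose a simple root $e_i-e_{i+1}$ of $L$ and take $\alpha=2e_i$.
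\end{proof}

\subsection{The existence theorem}

We first lift sections of the cone to orbifold bundles. Let $N'\subset N_G(H)$ be the stabilizer of the set of positive long roots. The sum $\rho$ of the corresponding coroots is a central cocharacter of $N'$.

\begin{proposition}\label{pr lift}
Let $M$ be a line bundle on $B$ and let $s$ be a non-zero $M$-valued section of $\Cone_w$. There are a root orbifold $\Cc$, a section $\Ee$ of $\Kk_X$ over $\Cc$, and an isomorphism $\Ee^*\Ll_X\cong M$ outside a finite set that takes $s_\Ee$ to $s$.

If $c=0$, one can arrange either that some long root is non-trivial on an open set of fibres, or that all long roots are trivial on the general fibre and $\Ee$ reduces to $N'$.
\end{proposition}

\begin{proof}
The section $s$ induces a section of the projectivized cone over all of $\Bb$. The order of the stabilizers of $\ol{\Kk}^\times$ is a $\Gamma$-invariant constructible function on $\Proj R$. So it is constant along $s$ on the complement $B^0$ of a finite non-empty set. We take this set to contain the orbifold points and the zeros of $s$.

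By Lemma \ref{lm coarse}, the map $\ol{\Kk}^\times\to\Cone^\times$ is locally of the form $[Y/\Phi]\to Y/\Phi$ with $\Phi$ finite. Over the locus where the stabilizer is all of $\Phi$, it is the gerbe $Y^\Phi\times B\Phi\to Y^\Phi$. Consider local sections of $\ol{\Kk}_X$ equipped with an identification of $\Ll_X$ with $M$ that induces $s$. They form a gerbe $\Yy$ over $B^0$ with finite band.

Such a gerbe is an extension of $\pi_1(B^0)$ by a finite group. Since $\pi_1(B^0)$ is free, $\Yy$ has a section. We obtain a section of $\ol{\Kk}_X$ over $B^0$.

Near a puncture, its image in the coarse space extends. So, in a chart $[Y/\Phi]$ of $\ol{\Kk}_X$, it is a bounded equivariant map from a finite cover of the punctured disc to $Y$. It therefore extends over a root orbifold $\Cc$. The obstruction to lifting it to $\Kk_X$ lies in a group $H^2(\Cc,\Xi\otimes\Oo^*)$. By Lemma \ref{lm gerbes} it vanishes after enlarging $\Cc$.

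Suppose that $c=0$ and that all long roots are trivial on the fibres over $B^0$. The automorphism groups of these $G$-bundles cont8ain the connected subgroup generated by $H$ and the long root subgroups. Hence the automorphism groups of $\Yy$ contain the Weyl group of the long roots. This Weyl group acts transitively on $N_G(H)/N'$. So the finite \'etale cover of $\Yy$ that parametrizes reductions to $N'$ is again a gerbe over $B^0$, and we repeat the argument with it.
\end{proof}

\begin{theorem}\label{tm existence}
Let $X$ be a Seifert surface. A holomorphic $\ol{G}$-bundle of class $w$ and charge $\kappa$ exists if and only if $\Cone_w$ has a non-zero $M$-valued section for some line bundle $M$ on $B$ of degree $\kappa+\delta$. These charges form a set $m_X(w)+\ZZ_{\geq0}$.
\end{theorem}

\begin{proof}
Necessity is Corollary \ref{co necessary}. Conversely, given $M$ and $s$, take $\Ee$ as in Proposition \ref{pr lift}. The section $s_\Ee$ vanishes nowhere. Locally, some power of the isomorphism $\Ee^*\Ll_X\to M$ is thus a quotient $s(x)/s_\Ee(x)$, with $x\in\Rr_j$ and invertible denominator. So the isomorphism extends to a holomorphic map over $\Cc$, and
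\[
M=\Ee^*\Ll_X\Big(\sum a_b\,b\Big),\qquad a_b\in\QQ_{\geq0}.
\]
Here orders are measured in local coordinates of $B$.

The bundle $\Ee$ is polystable on every fibre. This includes the curves $F_b\subset U'$, because polystability can be checked on finite \'etale covers. Apply Proposition \ref{pr descent} at one point $b$ at a time. We obtain a twisted bundle $E$ over $X$. By the argument of the first paragraph, each step twists the pull-back of $\Ll_X$ by a rational multiple of $b$. By \eqref{eq degree}, that multiple is the increase in charge. Hence
\[
E^*\Ll_X=\Ee^*\Ll_X\Big(\sum\epsilon_b\,b\Big),\qquad0\leq\epsilon_b<1.
\]
Both $M$ and $E^*\Ll_X$ are line bundles on $B$. So $a_b-\epsilon_b$ is an integer greater than $-1$, that is, $a_b\geq\epsilon_b$. It follows that
\[
\kappa-\kappa(E)=\deg M-\deg E^*\Ll_X\in\ZZ_{\geq0}.
\]
Proposition \ref{pr plus one}, applied at $\kappa-\kappa(E)$ distinct fibres, now gives a bundle of charge $\kappa$.

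The only case in which its hypothesis fails is the second alternative of Proposition \ref{pr lift}. In that case, twist the $N'$-bundle $\Ee$ by $\rho(\lambda_\tau)$. This gives a connected family of sections $\Ee_\tau$ of $\Kk_X$. The charge of $\Ee_\tau$ and the isotropy characters of $\Ee_\tau^*\Ll_X$ do not depend on $\tau$. These characters determine the numbers $\epsilon_b\in[0,1)$. So the descent of $\Ee_1$ has the same charge as $E$. A simple root of the system of long roots now gives the non-trivial line bundle $\lambda^2|_T$, and Proposition \ref{pr plus one} applies.

The set of charges is non-empty by Remark \ref{rm finite} and bounded below by \eqref{eq Bogomolov}. It is stable under adding $1$, since $M$ may be replaced by $M(b)$.
\end{proof}

In particular, $\kappa(P)+\delta$ is an integer for every topological bundle $P$ of class $w$.

\section{Blow-ups}\label{sc blow-up}

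Every non-K\"ahler elliptic surface is obtained from a minimal one by blowing up points. The next result therefore completes the proof of Theorem \ref{t1}. Its proof uses a cohomological count familiar from framed bundles on the blown-up plane. For $z\in Z$, let $\varpi_z$ be the dominant coweight of class $z$ that is minuscule or zero.

\begin{theorem}\label{tm blow-up}
Let $\pi:\hat{X}\to X$ be the blow-up of a compact surface at a point $x$, with exceptional curve $D$. Suppose that the holomorphic $\ol{G}$-bundles of class $w$ over $X$ have charges $m+\ZZ_{\geq0}$. Then those of class $\pi^*w+z[D]$ over $\hat{X}$ have charges $m+\frac12(\varpi_z,\varpi_z)+\ZZ_{\geq0}$.
\end{theorem}

\begin{proof}
Let $E$ be a bundle over $X$, trivialized near $x$. Replace $\pi^*E$ near $D$ by the bundle induced from $\Oo(D)$ by $\varpi_z$. This adds $z[D]$ to the class and $\frac12(\varpi_z,\varpi_z)$ to the charge. So all the stated values occur.

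Conversely, let $\hat{E}$ have class $\pi^*w+z[D]$. The sheaf $(\pi_*\ad\hat{E})^{**}$ is locally free, and $\GL(\mathfrak{g})/\ol{G}$ is affine. By Hartogs' theorem, $\hat{E}|_{X\setminus x}$ extends to a $\ol{G}$-bundle $E$ of class $w$ over $X$. Let $Y$ be the blow-up of $\PP^2$ at a point. Using a trivialization of $E$ near $x$, glue $\hat{E}$ near $D$ to the trivial bundle over $Y\setminus D$. The resulting bundle $E'$ satisfies
\[
\kappa(\hat{E})=\kappa(E)+\kappa(E').
\]

Put $V=\ad E'$ and let $l$ be a line disjoint from $D$. Since $V$ is trivial on all such lines, $H^0(V(-il+kD))=0$ for $i>0$ and all $k$. Serre duality and Riemann--Roch give $h^1(V(-l))=c_2(V)$. The sequence
\[
0\longrightarrow V(-l)\longrightarrow V(-l+D)\longrightarrow V|_D(-1)\longrightarrow0
\]
then shows that $c_2(V)\geq h^0(V|_D(-1))$.

By Grothendieck's theorem, $E'|_D$ is induced from $\Oo(1)$ by a dominant coweight $\gamma$, of class $-z$. The difference $\gamma-\varpi_{-z}$ is a sum of positive coroots. Therefore
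\[
2h\,\kappa(E')\geq\sum_{\alpha>0}\alpha(\gamma)\geq\sum_{\alpha>0}\alpha(\varpi_{-z})=\sum_{\alpha>0}\alpha(\varpi_{-z})^2=h\,(\varpi_z,\varpi_z).\qedhere
\]
\end{proof}

\section{The value of the threshold}\label{sc threshold}

In this section $X$ is a Seifert surface and $w$ vanishes on its reduced multiple fibres. For a vector bundle $\Vv$ over $B$, let $s(\Vv)$ be its slope minus the largest degree of a line subbundle. This number depends only on the bundle of lines of $\Vv$.

\begin{lemma}\label{lm linear}
The cone $\Cone_w$ descends to a bundle over $B$ with structure group $\Gamma$. Let $\Vv$ be the vector bundle associated to a representation of $\Gamma$ on which the scaling of $\Cone$ acts with weight $j>0$, and let $\kappa\in\ZZ-\delta$. Then $j\kappa-s(\Vv)$ is an integer. It is non-negative if and only if $H^0(\Vv\otimes M^j)\neq0$ for some $M$ of degree $\kappa+\delta$.
\end{lemma}

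\begin{proof}
If $F_b$ is a multiple fibre, then $\Ggg$ is trivial near it and $c=0$. The isotropy group at $b$ acts through the identity component of $\Aa$, hence by scalings of $\Cone$. By the normalization of $\Ll_X$, it fixes the points of $\Cone^\times$ lying over bundles pulled back from $F_b$. Every $H$-bundle of degree zero over $T$ is such a pull-back. So the isotropy group acts trivially, and $\Cone_w$ descends.

On a finite \'etale cover of $B$, the structure group reduces to the scalings. So the slope of $\Vv$ is $-j\delta'$ for a constant $\delta'$ independent of the representation. We show that $\delta'=\delta$.

The inverse determinant of cohomology of $\ad\otimes\lambda$ has the form $\Dd_X\otimes q^*J'$. Applying \eqref{eq GRR} to any twisted bundle over $X$ gives $\deg J'=0$. In each local trivialization, the canonical section of this determinant is a unit times $\vartheta_{\lambda|_T}$. This theta function is non-zero at a bundle with finite holonomy. It therefore spans a line in $R_{2h}$ whose associated line bundle is $J\otimes J'^{-1}$, of degree $2h\delta$. The dual line has weight $2h$, so $\delta'=\delta$.

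The largest degree of a line subbundle of $\Vv$ is thus $-j\delta-s(\Vv)$. Since $\Pic^0(B)$ is divisible, $M^{-j}$ ranges over all line bundles of degree $-j\kappa-j\delta$. Both assertions follow.
\end{proof}

\begin{theorem}\label{tm explicit}
A topological bundle $P$ of class $w$ is holomorphic if and only if $\kappa(P)\geq s(w)/j$ when $\ol{G}$ appears in \eqref{eq table}, and if and only if $\kappa(P)\geq0$ otherwise.
\end{theorem}

\begin{proof}
We combine Theorem \ref{tm existence} with Lemma \ref{lm linear}. Suppose first that $\Gamma$ fixes a point of $\Proj R$. The normalization of the corresponding ray of $\Cone$ is a one-dimensional representation of positive weight, for which $s(\Vv)=0$. So \eqref{eq Bogomolov} is sufficient. We shall exhibit such a fixed point whenever the claimed condition is $\kappa(P)\geq0$ by virtue of the type or because $r=1$.

The sign in \eqref{eq monodromy} plays no role below, since inversion on $\Pic^0(T)$ identifies the bundles defined by $\varrho_w$ and $-\varrho_w$.

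\smallskip
{\it The case $c=0$.} The ring $R$ is polynomial and $\Gamma$ is reductive. So $\Cone=\bigoplus\Cone_j$ is a linear representation of $\Gamma$, with the weights given in Theorem \ref{tm known}(4).

The group $H^1(T,Z)$ acts by translations on the coarse space $\Pic^0(T)\otimes\Lambda$ of $\Nn_H$, and $R$ embeds in the ring of theta functions of $\Ll$ on this abelian variety. By $\Ll^{2h}\cong\Dd$, the Riemann form of $\Ll$ on $H^1(T,\ZZ)\otimes\Lambda$ is the cup product tensored with $(\,,\,)$. The commutator formula for theta groups \cite{Mu} shows that lifts of $u\otimes z$ and $u'\otimes z'$ have commutator
\begin{equation}\label{eq commutator}
\exp\big(\pm2\pi i\,j\,(u\cup u')\,(z,z')\big)
\end{equation}
in weight $j$. Here $(z,z')\in\QQ/\ZZ$ is the pairing induced on $Z$.

When $Z$ is cyclic and non-trivial, a generator $z$ has
\[
\begin{array}{c|cccccc}
&A_{N-1}&B_n&C_n&D_n\ (n\text{ odd})&E_6&E_7\\ \hline
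(z,z)&(N-1)/N&1&n/2&n/4&4/3&3/2
\end{array}
\]
For $D_n$ with $n$ even, the pairing takes values in $\frac12\ZZ/\ZZ$. Take $j=1$ for $B_n$, $C_{2k}$, $G_2$, $F_4$ and $E_8$; take $j=2$ for $D_{2k}$ and $E_7$; and take $j=3$ for $E_6$. In each case $\Cone_j\neq0$ and \eqref{eq commutator} is trivial. So $\Gamma$ has an eigenvector, and hence a fixed point.

In type $A_{N-1}$ we have $\Cone=\Cone_1$ and $\Proj R=|N\cdot0|$, with the translation action. The condition is $\kappa\geq s(w)$.

In type $C_n$ with $n$ odd, again $\Cone=\Cone_1$, and \eqref{eq commutator} is non-degenerate on $\Pic^0(T)[2]$. Every irreducible summand is then two-dimensional, with projectivization $|2\cdot0|$. The condition is $\kappa\geq s(w)$.

In type $D_n$ with $n\geq5$ odd, $\Cone=\Cone_1\oplus\Cone_2$ with $\Cone_2\neq0$. In weight two, \eqref{eq commutator} has radical $2H^1(T,Z)$. So every irreducible summand of $\Cone_2$ and of $\Sym^2\Cone_1$ has projectivization $|2\cdot0|$. The summands of $\Cone_2$ show that $2\kappa\geq s(w)$ is sufficient. It is also necessary, because a non-zero section has either a non-zero component of weight two or a component of weight one with non-zero square.

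\smallskip
{\it The case $c\neq0$.} If $c$ generates $Z$, then $\pi_0(\Aa)$ is trivial and every point is fixed. There remain type $A$ with $r\geq2$, and type $D$ with $c$ of order two. We use the following observation.

Suppose that $\Proj R=\PP^k$ with $k\geq1$, and that $\Ll$ is numerically $\frac1j\Oo(1)$. Suppose also that $Z(L)$ has $j$ components and meets every component of $\Aut\xi$, for every polystable $\xi$. Then $\Cone$ is a vector space of pure weight $j$. Indeed, the character of $Z(L)$ on $\Ll$ is constant along $\Nn_L$, of some order $j'$ dividing $j$. So $R_i=0$ unless $j'$ divides $i$, and $\Ll^{j'}$ descends to a line bundle on $\PP^k$. Its degree $j'/j$ must be an integer, so $j'=j$.

\smallskip
{\it Type $A_{N-1}$, with $N=jr$.} By \cite{At,Tu}, the polystable bundles are the sums $V\otimes(\eta_1\oplus\dots\oplus\eta_r)$, where $V$ is a fixed stable bundle of rank $j$ and $\prod\eta_i^j=\Oo$. The unordered collection $\{\eta_i^j\}$ identifies $\Proj R$ with $|r\cdot0|$, on which $\pi_0(\Aa)$ acts by translations.

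The automorphism groups have the form
\[
\Big\{(g_i)\in\prod\GL_{k_i}:\prod(\det g_i)^j=1\Big\}.
\]
They have $j$ components, each meeting $Z(L)$. Let $\mathcal{P}$ be the Poincar\'e bundle. The family $V\otimes(\mathcal{P}\oplus\mathcal{P}^{-1}\oplus\Oo^{r-2})$ over $\Pic^0(T)$ has charge $2j$, and it maps to $|r\cdot0|$ with degree $2j^2$. The observation applies, and the condition is $j\kappa\geq s(w)$.

\smallskip
{\it Type $D_n$, with $c$ the generator $v$ of $\ker(G\to\SO_{2n})$.} The group $H^1(T,\langle v\rangle)$ acts trivially on $\Proj R$. So $\Proj R$ is the moduli space of $\SO_{2n}$-bundles with $w_2\neq0$. The polystable ones are
\[
\bigoplus_{\eta^2=\Oo}\eta\ \oplus\ \bigoplus_{i=1}^{n-2}(\eta_i\oplus\eta_i^{-1}).
\]
Thus $\Proj R=\Sym^{n-2}|2\cdot0|$, with $\Pic^0(T)[2]$ acting by translations. This group has an orbit of length two on $|2\cdot0|$, which gives a fixed point when $n$ is even.

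Let $n$ be odd. The group $Z(L)$ is the preimage of $\{\pm1\}\times(\CC^*)^{n-2}\subset\SO_4\times(\CC^*)^{n-2}$, and it has two components. Every orthogonal automorphism can be deformed to one that acts by signs on the first four summands and trivially on the others. Such an automorphism preserves the reduction to $L$. So $Z(L)$ meets every component of $\Aut\xi$.

The family with $\eta_1=\mathcal{P}^2$ and the other summands constant has charge $4$, and it maps to $\Proj R=\PP^{n-2}$ with degree $8$. By the observation, $\Cone$ has pure weight two. As an odd symmetric power, it is a sum of two-dimensional representations with projectivization $|2\cdot0|$. The condition is $2\kappa\geq s(w)$.

\smallskip
{\it Type $D_{2k}$, with $c\neq v$.} Consider the commuting subgroups $\SL_2$ attached to the roots $e_{2i-1}\pm e_{2i}$, with central involutions $z_i^\pm$. Then $v=z_i^+z_i^-$ for every $i$. After an outer automorphism, $c=\prod z_i^-$.

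Let $\xi$ be induced from the stable twisted bundle in each minus factor and from $\eta_i\oplus\eta_i^{-1}$ in the $i$-th plus factor. Choose the $\eta_i$ so that $\eta_1^2$ and $\eta_2^2$ generate $\Pic^0(T)[2]=H^1(T,\langle v\rangle)$. For $i=1,2$, twisting $\xi$ by $\eta_i^2$ amounts to tensoring the two bundles of index $i$ by $\eta_i^2$. This preserves both of them. Since $v$ generates $Z/\langle c\rangle$, the point $\xi$ is fixed.
\end{proof}

\begin{remark}
Let $V$ be a topological vector bundle of rank $N$ whose first Chern class lies in the N\'eron--Severi group. By \eqref{eq degree zero}, the class $w=c_1(V)\bmod N$ vanishes on all reduced fibres. So, on any Seifert surface, $V$ is holomorphic if and only if
\[
c_2(V)-\frac{N-1}{2N}\,c_1(V)^2\geq s(w).
\]
For $N=2$ this is a condition on a ruled surface over $B$, as in \cite{BM}.
\end{remark}

\begin{corollary}\label{co Kodaira}
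Let $X$ be a primary Kodaira surface or a two-dimensional complex torus of algebraic dimension one. For every simple adjoint group, a topological bundle $P$ over $X$ is holomorphic if and only if $\kappa(P)\geq0$.
\end{corollary}

\begin{proof}
There are no multiple fibres, and $B$ has genus $g=1$. The bound $s(w)\leq g(r-1)/r$ of Mukai and Sakai \cite{MS} gives $s(w)<1$. If $\kappa(P)\geq0$, the integer $j\kappa(P)-s(w)$ is greater than $-1$, and so it is non-negative.
\end{proof}

\begin{corollary}\label{co gonality}
The inequality \eqref{eq Bogomolov} is sufficient on every minimal non-K\"ahler elliptic surface without multiple fibres if and only if $\ol{G}$ does not appear in \eqref{eq table}.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{tm explicit}. For the other, let $\ol{G}$ appear in \eqref{eq table}, and let $X$ be a non-K\"ahler principal elliptic bundle over a curve $B$ of positive genus. The term $H^1(B,H^1(T,Z))$ survives in the Leray spectral sequence. So there is a class $w$ with $c=0$ and $\varrho_w$ surjective.

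Let $B'\to B$ be the \'etale cover of degree $r^2$ defined by $\varrho_w$. A line subbundle of $V_w$ of largest degree gives an equivariant map $B'\to|r\cdot0|$ of degree $r^2s(w)$. This map is not constant, since $\Pic^0(T)[r]$ has no fixed point. Hence the gonalities satisfy
\[
r^2s(w)\geq\gon(B')\geq\gon(B).
\]
If $\gon(B)\geq jr^2$, the topological bundle of class $w$ with charge in $[0,1)$ is not holomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} M. Aprodu, V. Br\^{\i}nz\u{a}nescu and M. Toma, {\it Holomorphic vector bundles on primary Kodaira surfaces}, Math. Z. {\bf 242} (2002).

\bibitem{At} M. F. Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. {\bf 7} (1957).

\bibitem{BS} V. Balaji and C. S. Seshadri, {\it Moduli of parahoric $\mathcal{G}$-torsors on a compact Riemann surface}, J. Algebraic Geom. {\bf 24} (2015).

\bibitem{BLP} C. B\u{a}nic\u{a} and J. Le Potier, {\it Sur l'existence des fibr\'es vectoriels holomorphes sur les surfaces non-alg\'ebriques}, J. Reine Angew. Math. {\bf 378} (1987).

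\bibitem{BH} I. Biswas and N. Hoffmann, {\it The line bundles on moduli stacks of principal bundles on a curve}, Doc. Math. {\bf 15} (2010).

\bibitem{BFM} A. Borel, R. Friedman and J. W. Morgan, {\it Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. {\bf 157} (2002).

\bibitem{BrH} P. J. Braam and J. Hurtubise, {\it Instantons on Hopf surfaces and monopoles on solid tori}, J. Reine Angew. Math. {\bf 400} (1989).

\bibitem{Br} V. Br\^{\i}nz\u{a}nescu, {\it Holomorphic vector bundles over compact complex surfaces}, Lecture Notes in Math. 1624, Springer, 1996.

\bibitem{BM} V. Br\^{\i}nz\u{a}nescu and R. Moraru, {\it Holomorphic rank-2 vector bundles on non-K\"ahler elliptic surfaces}, Ann. Inst. Fourier {\bf 55} (2005); arXiv:math/0306191.

\bibitem{Do} R. Donagi, {\it Principal bundles on elliptic fibrations}, Asian J. Math. {\bf 1} (1997).

\bibitem{Fa} G. Faltings, {\it Stable $G$-bundles and projective connections}, J. Algebraic Geom. {\bf 2} (1993).

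\bibitem{FGN} E. Franco, O. Garc\'{\i}a-Prada and P. E. Newstead, {\it Higgs bundles over elliptic curves for complex reductive Lie groups}, Glasg. Math. J. {\bf 61} (2019).

\bibitem{Fr} D. Fr\u{a}\c{t}il\u{a}, {\it On the stack of semistable $G$-bundles over an elliptic curve}, Math. Ann. {\bf 365} (2016).

\bibitem{FM} R. Friedman and J. W. Morgan, {\it Holomorphic principal bundles over elliptic curves II: the parabolic construction}, J. Differential Geom. {\bf 56} (2000).

\bibitem{FMW} R. Friedman, J. W. Morgan and E. Witten, {\it Vector bundles and F theory}, Comm. Math. Phys. {\bf 187} (1997).

\bibitem{GHS} T. Graber, J. Harris and J. Starr, {\it Families of rationally connected varieties}, J. Amer. Math. Soc. {\bf 16} (2003).

\bibitem{KY} K. Kurihara and K. Yoshioka, {\it Holomorphic vector bundles on non-algebraic tori of dimension 2}, Manuscripta Math. {\bf 126} (2008).

\bibitem{Lo} E. Looijenga, {\it Root systems and elliptic curves}, Invent. Math. {\bf 38} (1976).

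\bibitem{MS} S. Mukai and F. Sakai, {\it Maximal subbundles of vector bundles on a curve}, Manuscripta Math. {\bf 52} (1985).

\bibitem{Mu} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

\bibitem{OTT} N. R. O'Brian, D. Toledo and Y. L. L. Tong, {\it A Grothendieck--Riemann--Roch formula for maps of complex manifolds}, Math. Ann. {\bf 271} (1985).

\bibitem{Ra} A. Ramanathan, {\it Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. {\bf 106} (1996).

\bibitem{Sch} R. L. E. Schwarzenberger, {\it Vector bundles on algebraic surfaces}, Proc. London Math. Soc. {\bf 11} (1961).

\bibitem{TT} A. Teleman and M. Toma, {\it Holomorphic vector bundles on non-algebraic surfaces}, C. R. Math. Acad. Sci. Paris {\bf 334} (2002).

\bibitem{To} M. Toma, {\it Stable bundles with small $c_2$ over 2-dimensional complex tori}, Math. Z. {\bf 232} (1999).

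\bibitem{Tu} L. W. Tu, {\it Semistable bundles over an elliptic curve}, Adv. Math. {\bf 98} (1993).

\end{thebibliography}

\end{document}
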